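# A short proof that random intersection graphs are Erdős–Rényi when $d\gg n^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brennan, Bresler and Nagaraj proved that a random intersection graph with $n$ vertices and $d$ attributes is close in total variation to an Erdős–Rényi graph when $d\gg n^3$, up to a logarithmic factor. We give a short proof, based on one interpolation of generating functions and one elementary moment bound. It removes the logarithmic factor, giving the bound $C\sqrt{n^3/d}$ at every edge density. It also improves their results on intersection matrices and $\tau$-intersection graphs. Two independent final sections give short proofs of their other two theorems.

## 1. Introduction

Form $S_1,\dots,S_n\subseteq[d]$ by putting each element in each set independently with probability $\delta\in(0,1)$. Write $\lambda=d\delta^2$. We consider the following models.

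- $\mathrm{RIM}$ is the law of the array $(|S_i\cap S_j|)_{i<j}$.
- $\mathrm{POIM}$ is the law of an array of $\binom n2$ independent $\mathrm{Poi}(\lambda)$ variables.
- $\mathrm{RIG}_\tau$ is the law of the graph joining $i$ and $j$ when $|S_i\cap S_j|\ge\tau$. Its edge density is $p_\tau=\mathbb P(\mathrm{Bin}(d,\delta^2)\ge\tau)$.
- $\mathrm{RIG}=\mathrm{RIG}_1$ is the random intersection graph, with density $p=1-(1-\delta^2)^d$.

The main theorem of Brennan, Bresler and Nagaraj is the following.

**Theorem A** ([BBN, Theorem 2.1]). *If $d\gg n^3\big(1+\min\{\log n,\log\frac1{1-p}\}\big)^3$, then $d_{\rm TV}(\mathrm{RIG},\mathcal G(n,p))\to0$.*

### Previous work

Fill, Scheinerman and Singer-Cohen [FSS] proved convergence for $d=n^\alpha$ with $\alpha>6$, and Kim, Lee and Na [KLN] proved it for $d\gg n^4$. Rybarczyk [Ry] treated monotone properties for $\alpha>3$. Theorem A is the best result I know of, and it is the latest one listed in the recent paper [RS]. The only proof of it that I know is the one in [BBN]. That paper also reports an independent proof by Bubeck, Rácz and Richey, which I have not seen.

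Two further convergence results are proved in [BBN]:

- $d_{\rm TV}(\mathrm{RIM},\mathrm{POIM})\to0$ if $d\gg n^3(1+\lambda)^3$. This is an equivalent form of their Theorem 2.3.
- $d_{\rm TV}(\mathrm{RIG}_\tau,\mathcal G(n,p_\tau))\to0$ if $d\gg\tau^3n^3$ and $p_\tau$ is bounded away from $1$.

### What is new

Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem 1.** *Let $n\ge2$, $d\ge1$, $\delta\in(0,1)$, and put $\eta=\sqrt{n^3(1+\lambda)/d}$. Then*

- *(a) $d_{\rm TV}(\mathrm{RIM},\mathrm{POIM})\le C\eta$;*
- *(b) $d_{\rm TV}(\mathrm{RIG}_\tau,\mathcal G(n,p_\tau))\le C\eta$ for every $\tau\ge1$;*
- *(c) $d_{\rm TV}(\mathrm{RIG},\mathcal G(n,p))\le C\sqrt{n^3/d}$.*

The main contribution is the proof. **Section 2 alone proves Theorem A in full**, together with (a) and (b).

After Poissonizing, the proof in [BBN] has four stages:

1. a $\chi^2$ expansion for one planted clique, in which the leading terms must cancel;
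2. an induction over planted cliques;
3. conditioning on the number of cliques of each size;
4. a comparison of the resulting mixture of Erdős–Rényi laws with $\mathcal G(n,p)$.

It then repeats these stages for matrices in order to cover $p$ close to $1$.

We replace the four stages by an exact identity and Lemma 2 below. The Poisson model is the linear part of the exponent of a generating function, so the cancellation is automatic. The remainder is a sum of orthogonal monomials with explicit coefficients.

Poissonization was used for this problem in [Ry, KLN, BBN]. The idea of hiding larger cliques among the independent edges is from [BBN]. Norms of generating functions are a classical tool in Poisson approximation, going back to Le Cam and Kerstan; see [Ro].

The only outside result used for Theorem 1 is the classical one-dimensional bound [BH]
$$d_{\rm TV}\big(\mathrm{Bin}(d,r),\mathrm{Poi}(dr)\big)\le r.\tag{1}$$

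## 2. Proof of the main theorem

A graph $H$ is a set of pairs from $[n]$. We write $|H|$ for its number of edges, $V(H)$ for the set of their endpoints, and $v(H)=|V(H)|$. For a family $(y_e)$ indexed by pairs, put $y_H=\prod_{e\in H}y_e$.

### 2.1 A moment bound

**Lemma 2.** *Let the variables $Z_e\ge-1$ be independent, with mean $0$ and variance $\sigma^2$. Put $\rho=\max(1,\sigma)$ and*
$$W_k=\sum_{H:\ v(H)=k,\ |H|\ge2}Z_H .$$
*Then for $3\le k\le n$,*
$$\mathbb E|W_k|\le C\,\frac{3^k}{k!}\,\sigma^2\,(n^{3/2}\rho)^{k-2}.$$

*Proof.* Put $s=\min(1,\sigma)$. Since $\sigma=s\rho$, the claim reads
$$\mathbb E|W_k|\le C\frac{3^k}{k!}\,s^2n^{3k/2-3}\rho^k.$$

*A second moment bound.* The $Z_H$ are orthogonal, and each term of $W_k$ has $\mathbb EZ_H^2=\sigma^{2|H|}\le s^4\rho^{k(k-1)}$. For $k\le5$ there are at most $Cn^k$ terms, so
$$\mathbb E|W_k|\le Cs^2n^{k/2}\rho^{k(k-1)/2}\qquad(k\le5).\tag{2}$$

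*A first moment bound.* Let $T\subseteq[n]$ have at most $k$ elements, and order the pairs inside $T$. Grouping graphs by their first two edges gives
$$F_T:=\sum_{V(H)\subseteq T,\ |H|\ge2}Z_H=\sum_{e<f}Z_eZ_f\prod_{g>f}(1+Z_g).$$
Since $Z_e\ge-1$, we have $\mathbb E|1+Z_e|=1$ and $\mathbb E|Z_e|\le\min(2,\sigma)\le2s$. The last sum has at most $k^4/8$ terms, so independence gives $\mathbb E|F_T|\le k^4s^2$. By inclusion–exclusion, $W_k=\sum_{|S|=k}\sum_{T\subseteq S}(-1)^{k-|T|}F_T$. Hence
$$\mathbb E|W_k|\le\binom nk2^kk^4s^2\le C\frac{3^k}{k!}\,s^2n^k.\tag{3}$$

For $k=3$ the claim is (2). For $k\ge6$ it follows from (3), since $k\le3k/2-3$. For $k=4,5$, the geometric mean of (2) and (3) is at most $Cs^2n^{3k/4}\rho^{k(k-1)/4}$. This suffices because $3k/4\le3k/2-3$ and $k(k-1)/4\le k$. ∎

### 2.2 Generating functions

Take one variable $x_e$ for each pair $e$. For a power series $F$ in these variables, let $\|F\|$ be the sum of the absolute values of its coefficients. We use three immediate facts.

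- $\|FG\|\le\|F\|\,\|G\|$. In particular, exponentials of polynomials converge in norm and obey the usual rules of calculus.
- A probability generating function (pgf) has norm $1$. Laws with pgfs $P$ and $Q$ are at total variation distance $\frac12\|P-Q\|$.
- If a polynomial $F$ vanishes at $x\equiv1$ and its nonconstant coefficients are nonnegative, then $\mathrm e^F$ is a pgf. Indeed, $\mathrm e^F=\mathrm e^{F(0)}\mathrm e^{F-F(0)}$ has nonnegative coefficients, and they sum to $1$.

Let $A=\{i:1\in S_i\}$, and put $\varphi=\mathbb E\prod_{e\subseteq A}x_e$. The $d$ elements contribute independently to the intersection sizes, so $\mathrm{RIM}$ has pgf $\varphi^d$.

Write $x_e=1+(x_e-1)$ and expand the product. Since $\mathbb P(V(H)\subseteq A)=\delta^{v(H)}$, we obtain
$$d(\varphi-1)=\lambda L+R,\qquad L=\sum_e(x_e-1),\qquad R=d\sum_{|H|\ge2}\delta^{v(H)}(x-1)_H.$$
The pgf of $\mathrm{POIM}$ is $\mathrm e^{\lambda L}$.

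### 2.3 Proof of Theorem 1(a)

We may assume $\eta\le\frac12$. Since $\eta^2\ge n^3\delta^2$, this gives $n\delta\le\frac12$, which is all that the following three steps use.

**Step 1: Poissonize.** Let $r=\mathbb P(|A|\ge2)\le n^2\delta^2/2$. Then $\varphi=1-r+r\psi$ for some pgf $\psi$. So $\varphi^d$ and $\mathrm e^{d(\varphi-1)}$ are mixtures of the pgfs $\psi^j$, with $j\sim\mathrm{Bin}(d,r)$ and $j\sim\mathrm{Poi}(dr)$ respectively. By (1),
$$\|\varphi^d-\mathrm e^{\lambda L+R}\|\le n^2\delta^2.$$

**Step 2: Interpolate.** The fundamental theorem of calculus gives
$$\mathrm e^{\lambda L+R}-\mathrm e^{\lambda L}=R\,\mathrm e^{\lambda L/2}\int_0^1\mathrm e^{\lambda L/2+tR}\,\mathrm dt.$$
The nonconstant coefficients of $\lambda L/2+tR$ are nonnegative at $t=0$. They are also nonnegative at $t=1$, where the polynomial equals $d(\varphi-1)-\lambda L/2$, because the coefficient of $x_e$ in $d\varphi$ is $\lambda(1-\delta)^{n-2}\ge\lambda/2$. By linearity they are nonnegative for all $t\in[0,1]$. The integrand is therefore a pgf, and
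$$\|\mathrm e^{\lambda L+R}-\mathrm e^{\lambda L}\|\le\|R\,\mathrm e^{\lambda L/2}\|.$$

**Step 3: Compute the norm.** Let $\beta=\lambda/2$, let the $B_e$ be independent $\mathrm{Poi}(\beta)$ variables, and put $Z_e=B_e/\beta-1$. Then $Z_e\ge-1$ has mean $0$ and variance $\sigma^2=2/\lambda$. The relation $\mathbb P(B_e=m-1)=\frac m\beta\mathbb P(B_e=m)$ gives
$$(x_e-1)\,\mathrm e^{\beta(x_e-1)}=\mathbb E\big[Z_e\,x_e^{B_e}\big].\tag{4}$$
Multiplying over pairs gives $(x-1)_H\,\mathrm e^{\beta L}=\mathbb E[Z_H\prod_ex_e^{B_e}]$. Hence
$$R\,\mathrm e^{\beta L}=\mathbb E\Big[W\prod_ex_e^{B_e}\Big],\qquad\text{where }W=d\sum_{k=3}^n\delta^kW_k.$$
Since $W$ is a function of $(B_e)$, this series has norm $\mathbb E|W|$.

Put $y=n^{3/2}\delta\rho$. As $\sigma^2\le2/\lambda$, we have $y^2\le n^3\max(\lambda,2)/d\le2\eta^2$. Lemma 2 now gives
$$\mathbb E|W|\le C\lambda\sigma^2\sum_{k\ge3}\frac{3^k}{k!}\,y^{k-2}\le C\lambda\sigma^2\,\eta\,\mathrm e^{5\eta}.$$

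Combining the three steps,
$$\|\varphi^d-\mathrm e^{\lambda L}\|\le n^2\delta^2+C\lambda\sigma^2\,\eta\,\mathrm e^{5\eta}.\tag{5}$$
Here $\lambda\sigma^2=2$ and $n^2\delta^2\le\eta\le\frac12$, so (a) follows. ∎

### 2.4 Proof of Theorem 1(b) and Theorem A

Again we may assume $\eta\le\frac12$ in (b). Thresholding the entries at $\tau$ sends $\mathrm{RIM}$ to $\mathrm{RIG}_\tau$. It sends $\mathrm{POIM}$ to $\mathcal G(n,p')$, where $|p'-p_\tau|\le\delta^2$ by (1). Coupling edge by edge gives
$$d_{\rm TV}\big(\mathcal G(n,p'),\mathcal G(n,p_\tau)\big)\le n^2\delta^2.\tag{6}$$
Thus (b) follows from (a).

For Theorem A, note that $1-p\le\mathrm e^{-\lambda}$. If $\lambda\ge3\log n$, both graphs are complete with probability at least $1-1/n$. Otherwise $\lambda\le3\min\{\log n,\log\frac1{1-p}\}$, and we apply (b). In either case,
$$d_{\rm TV}(\mathrm{RIG},\mathcal G(n,p))\le\frac1n+C\sqrt{\frac{n^3}{d}\Big(1+\min\Big\{\log n,\log\frac1{1-p}\Big\}\Big)}.$$
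This proves Theorem A, with the cube of the logarithmic factor replaced by its first power. ∎

## 3. Two refinements

### Removing the logarithm: proof of Theorem 1(c)

Put $\varepsilon=\sqrt{n^3/d}$. We may assume $\varepsilon\le\frac14$. If $\lambda\ge n/\varepsilon$, each graph fails to be complete with probability at most $\binom n2\mathrm e^{-\lambda}\le n^2/\lambda^2\le\varepsilon^2$, and we are done. Otherwise $n^2\delta^2=n^2\lambda/d\le\varepsilon$, so $n\delta\le\frac12$.

Run Steps 1–3 on multilinear polynomials, with the relations $x_e^2=x_e$. Multiplying pgfs now corresponds to taking the union of independent graphs, and the three facts of Section 2.2 still hold. The pgf of $\mathrm{RIG}$ is $\varphi^d$. Also
$$\mathrm e^{\beta(x_e-1)}=1-q+qx_e,\qquad q=1-\mathrm e^{-\beta},$$
and likewise $\mathrm e^{\lambda L}$ is the pgf of $\mathcal G(n,1-\mathrm e^{-\lambda})$.

Steps 1 and 2 are unchanged. In Step 3, take $B_e\sim\mathrm{Bernoulli}(q)$ and $Z_e=B_e/q-1$. Identity (4) holds because both sides equal $(1-q)(x_e-1)$. So (5) holds with the smaller variance $\sigma^2=1/(\mathrm e^{\lambda/2}-1)\le2/\lambda$. Using (6) and $\eta=\varepsilon\sqrt{1+\lambda}$, we get
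$$d_{\rm TV}(\mathrm{RIG},\mathcal G(n,p))\le2\varepsilon+C\varepsilon\,\frac{\lambda\sqrt{1+\lambda}\;\mathrm e^{5\sqrt{1+\lambda}}}{\mathrm e^{\lambda/2}-1}.$$
The fraction is bounded over $\lambda\in(0,\infty)$. ∎

### Higher thresholds

**Corollary 3.** *If $1-p_\tau\ge c$ for a constant $c>0$, and $d\gg\tau n^3$, then $d_{\rm TV}(\mathrm{RIG}_\tau,\mathcal G(n,p_\tau))\to0$.*

*Proof.* If $\lambda\ge2\tau$, Chebyshev's inequality gives $c\le\mathbb P(\mathrm{Bin}(d,\delta^2)<\lambda/2)\le4/\lambda$. So in all cases $\lambda\le\max(2\tau,4/c)$, and Theorem 1(b) applies. ∎

This improves the condition $d\gg\tau^3n^3$ of [BBN]. It also gives a partial answer to their Question 2.1, which asks when convergence holds for $\tau=\Omega(d^{1/3})$.

## 4. The converse

The order $n^3$ cannot be lowered. We reprove this using the same statistics as [BBN], one of which is the signed triangle count of [BDER]. A single Möbius inversion replaces their case-by-case variance computation.

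**Theorem B** ([BBN, Theorem 2.2]). *Suppose that $n^2\ll d\ll n^3$, that $1-p=\Omega(1)$, and that $p=\Theta(1/n)$ or $p=\Theta(1)$. Then $d_{\rm TV}(\mathrm{RIG},\mathcal G(n,p))\to1$.*

*Proof.* Since $p\le\lambda\le\log\frac1{1-p}$, we have $\lambda=\Theta(p)$ and $n\delta\to0$.

*The case $p=\Theta(1/n)$.* The number of elements lying in exactly three sets is binomial, with mean
$$d\binom n3\delta^3(1-\delta)^{n-3}=\Theta\big(\sqrt{n^3/d}\big)\to\infty.$$
These elements create independent uniform triangles, and any fixed number of them are distinct with probability tending to $1$. So the triangle count tends to infinity in probability under $\mathrm{RIG}$. Under $\mathcal G(n,p)$ it has bounded mean.

*The case $p=\Theta(1)$.* Now $\delta=\Theta(d^{-1/2})$. For a graph $G$, put $Y_e=(p-\mathbf 1_{e\in G})/(1-p)$. Let $\kappa(F)$ equal $1$ if $F$ is a two-edge path, $-1$ if $F$ is a triangle, and $0$ otherwise. For $G\sim\mathrm{RIG}$ and $v(H)\le5$, inclusion–exclusion gives
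$$\sum_{F\subseteq H}\mathbb EY_F=\frac{\mathbb P(G\cap H=\emptyset)}{(1-p)^{|H|}}=\left(\frac{\sum_{F\subseteq H}(-1)^{|F|}\delta^{v(F)}}{(1-\delta^2)^{|H|}}\right)^{d}=1+d\delta^3\sum_{F\subseteq H}\kappa(F)+O(1/d).$$
The last equality holds because the fraction in parentheses is $1+\delta^3\sum_{F\subseteq H}\kappa(F)+O(\delta^4)$. By Möbius inversion,
$$\mathbb EY_H=d\delta^3\kappa(H)+O(1/d)\qquad(H\ne\emptyset,\ v(H)\le5).$$

Let $N=\sum_\Delta Y_\Delta$, summed over all triangles $\Delta$ on $[n]$. Then $(\mathbb EN)^2=\Theta(n^6/d)$.

Vertex-disjoint triangles give independent terms. Suppose $\Delta\ne\Delta'$ share a vertex. Since $Y_e^2$ is an affine function of $Y_e$, the product $Y_\Delta Y_{\Delta'}$ is a bounded linear combination of monomials $Y_H$ with $|H|\ge4$ and $v(H)\le5$. Its mean is therefore $O(1/d)$. Hence
$$\operatorname{Var}N=O(n^3+n^5/d)=o(n^6/d).$$
Under $\mathcal G(n,p)$, the statistic $N$ has mean $0$ and variance $O(n^3)=o(n^6/d)$. Chebyshev's inequality separates the two laws. ∎

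## 5. The theorem on geometric graphs

In this section $0<p\le\frac12$ and $\ell=\log(1/p)$. Let $X_1,\dots,X_n$ be independent uniform points of $\mathbb S^{d-1}$. Let $\mathrm{RGG}$ be the law of the graph joining $i$ and $j$ when $\langle X_i,X_j\rangle\ge t$, where $t\ge0$ is chosen to give edge density $p$.

**Theorem C** ([BBN, Theorem 2.4]). *If $p=\Omega(n^{-2}\log n)$, $d\gg n\log^4n$, and $d\gg\min\{pn^3\ell,\ p^2n^{7/2}(\log n)^3\sqrt\ell\}$, then $d_{\rm TV}(\mathrm{RGG},\mathcal G(n,p))\to0$.*

These hypotheses give $\ell=O(\log n)$. Since also $p\ell\le1$, they imply $d\gg n\ell^2$ and $d\gg n^3p^2\ell^2$. By Pinsker's inequality, Theorem C therefore follows from the next bound.

**Proposition 4.** *If $n\ge2$ and $d\ge32n\ell^2$, then*
$$\mathrm{KL}(\mathrm{RGG}\,\|\,\mathcal G(n,p))\le Cn^3p^2\ell^2/d+\mathrm e^{-n}.$$

For $p\gtrsim1/n$, the order $n^3p^2$ is due, up to logarithms, to Liu, Mohanty, Schramm and Yang [LMSY]. Longer arguments have since reached the sharp order $(np\ell)^3$ in wide ranges [HMS, D1, D2]. What we offer here is a short proof.

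Step 1 below is the inequality of Liu and Rácz [LR], which we rederive. Splitting at inner products of order $1/\ell$ also appears in [D1]. The simplification comes from the exact formula (8), a spherical analogue of Craig's polar formula for Gaussian tails.

We use concentration on the sphere [V, Theorem 5.1.4] in the following form: if $f$ is $K$-Lipschitz on $\mathbb S^{d-1}$, then $\mathbb E\,\mathrm e^{f-\mathbb Ef}\le\mathrm e^{CK^2/d}$.

*Proof.* **Step 1: Expose the vertices.** Let $\nu_k$ be the law of the edges from vertex $k+1$ to $[k]$, given $X_1,\dots,X_k$. Let $\mu_k=\mathrm{Bernoulli}(p)^{\otimes k}$. The chain rule, convexity and Jensen's inequality give
$$\mathrm{KL}\le\sum_{k<n}\mathbb E\,\mathrm{KL}(\nu_k\|\mu_k)\le\sum_{k<n}\log\mathbb E\sum_{\xi\in\{0,1\}^k}\frac{\nu_k(\xi)^2}{\mu_k(\xi)}.$$
Write the square using two independent copies $u,v$ of $X_{k+1}$, and let $\theta$ be the angle between them. Let $J(\theta)$ be the probability that a uniform point is adjacent to both. Given $u$ and $v$, each $X_i$ contributes the factor
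$$\frac Jp+\frac{1-2p+J}{1-p}=1+\gamma,\qquad\text{where }\gamma(\theta)=\frac{J(\theta)-p^2}{p(1-p)}.$$
We have $\mathbb E\gamma=0$ and $0\le1+\gamma\le2$, and
$$\mathrm{KL}\le\sum_{k<n}\log\mathbb E(1+\gamma)^k.\tag{7}$$

**Step 2: Bound the slope of $\gamma$.** Put $m=(d-2)/2$, so that $m\ge8n\ell^2\ge2\ell\ge1$. Project a uniform point onto the plane of $u$ and $v$. The direction is uniform, and the squared length is an independent $\mathrm{Beta}(1,m)$ variable. So the length exceeds $r$ with probability $(1-r^2)_+^m$. Integrating over the angle $\alpha$ between the projection and the farther of $u$ and $v$ gives
$$J(\theta)=\frac1\pi\int_{\theta/2}^{\pi/2}g(\alpha)\,\mathrm d\alpha,\qquad g(\alpha)=\Big(1-\frac{t^2}{\cos^2\alpha}\Big)_+^m.\tag{8}$$

Let $a=g(0)$. Then $p=J(0)\le a\le\mathrm e^{-mt^2}$, so $mt^2\le\ell$ and $t^2\le\frac12$. Bernoulli's inequality gives
$$g(\alpha)=a\Big(1-\frac{t^2\tan^2\alpha}{1-t^2}\Big)_+^m\ge a(1-2\ell\tan^2\alpha).$$
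Thus $g(\alpha)\ge a/2$ when $\tan\alpha\le1/(2\sqrt\ell)$. Since $J(0)=p$, it follows that $a\le Cp\sqrt\ell$.

Bernoulli's inequality also gives $g(\alpha)\le a^{1/\cos^2\alpha}$. Let $\theta_0=\arccos\frac1{2\ell}$. For $\theta_0\le\theta<\pi$, using $p\le a\le1$,
$$g(\theta/2)\le a^{2/(1+\cos\theta)}\le a^{2-1/\ell}\le\mathrm e\,a^2\le Cp^2\ell.$$
By (8), $\gamma'(\theta)=-g(\theta/2)/(2\pi p(1-p))$. So $\gamma$ is nonincreasing, and it is $Cp\ell$-Lipschitz on $[\theta_0,\pi]$.

**Step 3: Apply concentration.** For fixed $u$, the function $h=\gamma(\max(\theta,\theta_0))$ is $Cp\ell$-Lipschitz in $v$, and $\mathbb Eh\le\mathbb E\gamma=0$. The tail of a planar projection gives
$$\mathbb P(\theta<\theta_0)=\mathbb P\Big(\langle u,v\rangle>\frac1{2\ell}\Big)\le\mathrm e^{-m/(4\ell^2)}\le\mathrm e^{-2n}.$$
Therefore
$$\mathbb E(1+\gamma)^k\le\mathbb E\,\mathrm e^{kh}+2^k\mathrm e^{-2n}\le\mathrm e^{Ck^2p^2\ell^2/d}+2^k\mathrm e^{-2n}.$$
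The logarithm of the right side is at most $Ck^2p^2\ell^2/d+2^k\mathrm e^{-2n}$. Summing over $k<n$ in (7) completes the proof. ∎
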